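\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hmargin=24mm,vmargin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CBB}{\operatorname{CBB}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
  {\LARGE A Short Proof of the Boundary Conjecture\\[2pt]
  for Smoothable Alexandrov Spaces\par}
  \medskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We give a simpler proof of Lebedeva's theorem that the boundary of a convex
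body in a noncollapsed limit of manifolds with \(\sec\ge\kappa\) has intrinsic
curvature at least \(\kappa\).
The main step is to lift concave functions to the manifolds.
After a small perturbation, the inf-convolution of such a function is
determined by its values at regular points, where lifting is elementary.
No construction at singular points is needed.
\end{abstract}

\section{Introduction}

The boundary conjecture of Yuri Burago, Mikhail Gromov, and Grigori Perelman
\cite[\S~13.4]{BGP} predicts that a lower curvature bound passes from an
Alexandrov space to the length metric of its boundary.
Nina Lebedeva \cite{Leb} recently confirmed it for convex bodies in smoothable
spaces. As in her paper, a set is \emph{convex} if no minimizing geodesic with
endpoints in the set leaves it.
We give a simpler proof of her result:

\begin{theorem}[Lebedeva]\label{main}
Let \(A^n\), \(n\ge2\), be a noncollapsed, possibly pointed,
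Gromov--Hausdorff limit of complete smooth Riemannian manifolds \(M_j^n\)
with \(\bd M_j=\varnothing\) and \(\sec M_j\ge\kappa\).
If \(C\subset A\) is compact, convex and full-dimensional, and
\(\bd C\ne\varnothing\), then every component of \(\bd C\) is
\(\CBB(\kappa)\) in its intrinsic length metric.
\end{theorem}

The Riemannian case is due to Stephanie Alexander, Vitali Kapovitch, and Anton
Petrunin \cite{AKP}, who sharpened a theorem of Sergei Buyalo \cite{Buyalo}.
The conjecture is also known for leaf spaces, by work of Karsten Grove, Adam
Moreno, and Peter Petersen \cite{GMP}, and for polyhedral spaces, by work of
Lebedeva and Polina Vorobyeva \cite{LV}.

The proof in \cite{Leb} lifts convex bodies to the manifolds \(M_j\).
Its main input is a theorem of Artem Nepechiy \cite[Prop.~1.2]{Nep}, which
provides a liftable concave substitute for \(-\dist_p^2\), with almost sharp
constants, at \emph{every} point \(p\). At singular points this takes a long
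induction on the structure of the tangent cone.
We do not use that theorem. We also dispense with base angles, convex hulls,
relative stability, and Petrunin's theorem on the convergence of intrinsic
metrics of extremal subsets \cite[Thm.~1.2]{Pet97}.

\smallskip\noindent\emph{Proof strategy.}\enspace
We lift functions, as proposed in \cite[Question~9.1.3]{Pet07}.
Regard \(A\) and the \(M_j\) as disjoint closed subsets of a proper metric
space \(Z\) in which \(M_j\to A\) in the Hausdorff sense on bounded sets.

\begin{theorem}[Lifting of concave functions]\label{lift}
Let \(M_j\to A\) be as in Theorem~\ref{main}, and let \(f\colon Z\to\R\) be
continuous and \(\lambda\)-concave on a neighborhood in \(A\) of a compact set
\(K\subset A\). For every \(\delta>0\) there are a neighborhood \(U\) of \(K\)
in \(Z\) and, for all large \(j\), smooth functions \(f_j\) on \(U\cap M_j\)
with
\[
 |f_j-f|<\delta,\qquad \Hess f_j\le\lambda+\delta .
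\]
\end{theorem}

The idea is to approximate \(f\) by an inf-convolution
\(x\mapsto\min_y\{f(y)+|xy|^2/2t\}\).
We call a minimizing point \(y\) a \emph{foot} of \(x\).
If we first add to \(f\) a small sum of squared distances from a dense set of
points, then all feet are regular, even when \(x\) is singular.
Near regular points, liftable concave supports can be written down explicitly
(Section~\ref{sec:supports}).
Inf-convolution in \(M_j\) almost preserves concavity, so it carries the
concavity of these supports from the feet back to every point
(Section~\ref{sec:lift}).

To deduce Theorem~\ref{main}, we describe a piece of \(\bd C\) by a strictly
concave function (Section~\ref{sec:strict}) and apply the Gauss formula to
level sets of its lifts (Section~\ref{sec:proof}).

Several ingredients are borrowed. The plan of lifting and then using the Gauss
formula is that of \cite{Leb}, where a local lifting of functions is also
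noted as a consequence of the lifting of bodies. From the same paper we take
the quadratic margin, the form of the supports, and the use of finitely many
of them. Lemma~\ref{model} is essentially the elementary base case of
Nepechiy's induction \cite[\S3]{Nep}, modeled on Perelman's construction
\cite{PerMorse}. Perturbing a function to make its minimum point regular is a
device of Petrunin, used by Hui-Chun Zhang and Xi-Ping Zhu \cite{ZZ}.
Our version of it resembles Conrad Plaut's proof that regular points are dense
\cite{Plaut}. What is new is the use of this device, together with
inf-convolution, to remove singular points from the lifting problem.

\section{Supports at regular points}\label{sec:supports}

We rescale so that \(\kappa\ge-1\). Since there is no collapse, \(A\) has
empty boundary \cite[Thm.~6.4]{DK}.
For \(q\in A\), let \(q^j\) be a nearest point of \(M_j\).
For functions, \(g_j\to g\) means that \(g_j(x_j)\to g(x)\) whenever
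\(M_j\ni x_j\to x\).

Geodesics are minimizing and have unit speed.
A locally Lipschitz function \(f\) is \(\lambda\)-concave, written
\(f''\le\lambda\), if \(f(\gamma(\tau))-\lambda\tau^2/2\) is concave for every
geodesic \(\gamma\) in its domain. As usual, it suffices to touch
\(f\circ\gamma\) from above at each point by a function that obeys this bound
at that point.
We write \(d_q=|q\,\cdot\,|\) for the distance function, \(D_yf\) for the
differential, and \(\log_yq\in T_y\) for the vector of length \(|yq|\) tangent
to a chosen geodesic \(yq\). A point \(y\) is \emph{regular} if \(T_y=\R^n\).

Let \(X\) be an \(n\)-dimensional Alexandrov space without boundary and with
curvature at least \(-1\). We will take both \(X=A\) and \(X=M_j\).
Comparison with the hyperbolic plane gives
\begin{equation}\label{upper}
 (d_q^2/2)''\le1+R^2\ \text{ on }B_R(q),\qquad
 D_y(d_q^2/2)\le-\ip{\log_yq}{\cdot\,}.
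\end{equation}
If \(y\) is regular and \(R\le1\), hinge comparison and the bound
\(\sinh R\le R(1+R^2)\) give
\begin{equation}\label{hinge}
 |zz'|\le(1+R^2)\,|\log_yz'-\log_yz|\qquad(z,z'\in B_R(y)).
\end{equation}

\subsection{Regular feet}

A function \(F\) that is semiconcave near \(y\in X\) has a \emph{supporting
vector}, that is, a vector \(s\in T_y\) with \(D_yF\le-\ip{s}{\cdot\,}\)
\cite[Lemma~1.3.7]{Pet07}.
Suppose that \(F+d_q^2/2t\) has a local minimum at \(y\) for some \(t>0\), and
put \(u=t^{-1}\log_yq\). By \eqref{upper},
\[
 \ip uv\le D_yF(v)\le-\ip sv\qquad(v\in T_y).
\]
Taking \(v=u\) and \(v=s\) and adding, we get \(|u|^2+2\ip us+|s|^2\le0\).
Hence \(|s|=|u|\), and the two vectors make angle \(\pi\) unless they vanish.
Consequently,
\begin{equation}\label{opposite}
 \log_yq\text{ has an opposite vector},\qquad\text{and}\qquad
 D_yF=t^{-1}\ip{\log_yq}{\cdot\,}\ \text{ if \(y\) is regular}.
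\end{equation}

\begin{lemma}[Minima are regular]\label{regular}
Let \(q_1,q_2,\dots\) be dense in a compact set \(N\subset X\), and let
\begin{equation}\label{psi}
 \psi=c\sum_k2^{-k}d_{q_k}^2,\qquad c>0 .
\end{equation}
If \(F\) is semiconcave near \(y\in\Int N\) and \(F+\psi\) has a local minimum
at \(y\), then \(y\) is regular.
\end{lemma}

\begin{proof}
Removing the \(k\)-th term from \(F+\psi\) leaves a semiconcave function.
So by \eqref{opposite} every direction from \(y\) to a point \(q_k\ne y\) has
an opposite. These directions are dense in \(\Sigma_y\). Indeed, if \(q\) is
an interior point of a geodesic from \(y\), then the geodesic \(yq\) is
unique, and the directions to points tending to \(q\) converge to its
direction. As \(\Sigma_y\) is compact, every direction has an opposite.
Thus \(T_y\) is a union of lines through the origin, and \(T_y=\R^n\) by the
splitting theorem.
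\end{proof}

\subsection{The margin at a regular foot}

An inf-convolution lies below the paraboloid centered at any foot.
The next lemma shows that it does so with a quadratic margin.

\begin{lemma}\label{margin}
Let \(F\) be continuous on a compact set \(V\subset X\), and put
\(F_t(z)=\min_{y\in V}\{F(y)+|yz|^2/2t\}\).
Suppose that \(z\) has a regular foot \(y\in\Int V\), that \(F''\le\mu\) near
\(y\), and that \(|yz|<R\le1\). Then near \(z\),
\[
 F_t\le F(y)+\frac{d_y^2}{2t}-\frac\beta2\,d_z^2,
 \qquad \beta=\frac{1-5R^2}{t}-\mu ,
\]
with equality at \(z\).
\end{lemma}

\begin{proof}
Fix finitely many geodesics from \(y\) such that each \(w\in T_y=\R^n\)
satisfies \(\ip we\ge(1-R^2)|w|\) for the direction \(e\) of one of them.
For \(z'\) close to \(z\), put \(r=|zz'|\), \(v=\log_yz\) and
\(v'=\log_yz'\). Take the geodesic corresponding to \(w=v'-v\), and let \(y'\)
be its point at distance \(r\) from \(y\). By \eqref{hinge},
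\(\ip{v'-v}{e}\ge(1-2R^2)r\).
By \eqref{opposite} and \eqref{upper}, respectively,
\[
 F(y')\le F(y)+\frac rt\ip ve+\frac\mu2r^2,\qquad
 \frac{|y'z'|^2}{2t}\le\frac{|yz'|^2}{2t}-\frac rt\ip{v'}e
 +\frac{1+R^2}{2t}r^2 .
\]
Add these inequalities and use \(F_t(z')\le F(y')+|y'z'|^2/2t\).
\end{proof}

\subsection{A concave correction}

To use the margin, we need a liftable substitute for \(-d_z^2/2\).
We need it only at regular points and only at one scale.

\begin{lemma}\label{model}
Let \(z\in A\) be regular and \(\eta>0\). For every sufficiently small \(r>0\)
there are continuous functions \(b\) on \(A\) and \(b_j\) on \(M_j\) such that
\(b_j\to b\), \(b(z)=0\), and
\[
 |b+d_z^2/2|\le\eta r^2\ \text{ on }\overline B_r(z),\qquad
 b_j''\le-1+\eta\ \text{ on }B_r(z^j)\text{ for large }j.
\]
\end{lemma}

\begin{proof}
Let \(e_1,\dots,e_{2n}\) be an orthonormal basis of \(T_z\) together with its
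negatives, and let \(\theta>0\) be small.
Take geodesics from \(z\) whose directions are within \(\theta\) of the
\(e_k\). Choose interior points \(a_k\) on them, so close to \(z\) that the
comparison angles satisfy
\(\tilde\angle a_kza_l>\angle(e_k,e_l)-3\theta\). Set
\[
 \ell_k=d_{a_k}-|a_kz|,\qquad \chi(\ell)=2r\ell-\ell^2/2,\qquad
 b=\tfrac12\sum_k\chi\circ\ell_k .
\]
Define \(\ell_{k,j}\) and \(b_j\) by the same formulas, using \(a_k^j\) and
\(z^j\).

For small \(r\), the first variation formula gives
\(|\ell_k(x)+\ip{e_k}{\log_zx}|\le2\theta r\) on \(\overline B_r(z)\).
Since \(\sum_k\ip{e_k}v=0\) and \(\sum_k\ip{e_k}v^2=2|v|^2\), we obtain
\(b=-d_z^2/2+O(\theta r^2)\) there, with a constant depending only on \(n\).

Now let \(x\in B_r(z^j)\), and let \(v_k\in T_xM_j\) be a direction to
\(a_k^j\). For small \(r\) and large \(j\), comparison gives
\(\angle(v_k,v_l)>\angle(e_k,e_l)-4\theta\).
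Any \(2n\) unit vectors in \(\R^n\) with
\(\angle(v_k,v_l)\ge\angle(e_k,e_l)\) form an orthonormal basis together with
its negatives. So by compactness, if \(\theta\) is small, then
\begin{equation}\label{frame}
 \tfrac12\sum_k\ip{v_k}v^2\ge1-\eta/2
 \qquad\text{for all unit }v\in T_xM_j .
\end{equation}
Along the geodesic with \(\gamma(0)=x\) and \(\gamma'(0)=v\), we have
\(\ell_{k,j}(\gamma(\tau))\le\ell_{k,j}(x)-\ip{v_k}v\tau+c_0\tau^2\)
for small \(|\tau|\), where \(c_0\) is independent of \(r\) and \(j\).
On \([-r,r]\) we have \(0<\chi'\le3r\) and \(\chi''=-1\).
Thus \(b_j\circ\gamma\) is touched from above at \(0\) by a smooth function
whose second derivative at \(0\) is at most \(-1+\eta/2+6nc_0r\).
This is less than \(-1+\eta\) for small \(r\).
\end{proof}

\section{Lifting through the feet}\label{sec:lift}

\begin{proof}[Proof of Theorem~\ref{lift}]
Let \(N\) be a compact neighborhood of \(K\) in \(A\) inside the domain of
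concavity, and let \(L\ge1\) be a Lipschitz constant for \(f|_N\).
Take a small \(\eps>0\) and put \(t=\eps/L^2\). Then
\begin{equation}\label{lip}
 f(y)+\frac{|xy|^2}{2t}\ge f(x)-\eps+\frac{|xy|^2}{4t}
 \qquad(x,y\in N).
\end{equation}
Define \(\psi\) on \(A\) by \eqref{psi}, and define \(\psi_j\to\psi\) by the
same formula with the points \(q_k^j\). By \eqref{upper} we can take \(c\) so
small that \(0\le\psi\le\eps\), \(\psi''\le\eps\), and, for large \(j\),
\(\psi_j''\le\eps\), all within distance \(2\) of \(N\).

\smallskip\noindent\textbf{Two convolutions.}
Taking inf-convolutions over \(N\), set
\[
 F=f+\psi,\qquad E=F_t+\psi,\qquad \Phi=E_t .
\]
By \eqref{lip}, we have \(f-\eps\le E\le f+2\eps\) and \(\Phi\le f+2\eps\) on
\(N\). For \(x\in K\), choose a foot \(z\) of \(x\) with respect to \(E\), and
then a foot \(y\) of \(z\) with respect to \(F\). Again by \eqref{lip},
\[
 |xz|^2\le16\eps t,\qquad |zy|^2\le8\eps t,
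\]
so \(y,z\in\Int N\) if \(\eps\) is small.
The function \(F_t\) is semiconcave, being a minimum of uniformly semiconcave
functions. The point \(y\) minimizes \((f+d_z^2/2t)+\psi\), and \(z\)
minimizes \((F_t+d_x^2/2t)+\psi\). By Lemma~\ref{regular},
\emph{both \(y\) and \(z\) are regular}.

\smallskip\noindent\textbf{A support at \(z\).}
Put \(\alpha=1/t-\lambda-47\eps\), which is positive for small \(\eps\).
Lemma~\ref{margin}, with \(R^2=9\eps t\) and \(\mu=\lambda+\eps\), gives
\[
 E\le F(y)+\frac{d_y^2}{2t}+\psi-\frac{\alpha+\eps}2\,d_z^2
\]
on a closed ball \(B=\overline B_r(z)\subset N\cap B_R(y)\), \(r\le1\), with
equality at \(z\). Decrease \(r\) so that Lemma~\ref{model} applies with
\(\eta=\eps/(8\alpha)\), and set
\[
 h=F(y)+\frac{d_y^2}{2t}+\psi+\alpha b-\frac{\eps r^2}4 .
\]
On \(B\) we have \(h-E\ge\eps d_z^2/2-3\eps r^2/8\). Hence
\begin{equation}\label{support}
 h(z)<E(z),\qquad h>E\ \text{ on }\{d_z=r\},\qquad
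 h\ge f-2\eps\ \text{ on }B.
\end{equation}
Replacing \(y,\psi,b\) by \(y^j,\psi_j,b_j\), and keeping the constant
\(F(y)\), we get functions \(h_j\to h\). For large \(j\) they satisfy
\begin{equation}\label{concave}
 h_j''\le(1/t+9\eps)+\eps-\alpha(1-\eta)\le\lambda+58\eps
 \qquad\text{on }B_r(z^j).
\end{equation}

\smallskip\noindent\textbf{Finitely many supports.}
The first inequality in \eqref{support} says that
\(h(z)+|zx|^2/2t<\Phi(x)\), and this persists for nearby \(x\).
By compactness, there are finitely many of these supports \(h_i\), on balls
\(\overline B_{r_i}(z_i)\) and with lifts \(h_{i,j}\), such that
\begin{equation}\label{cover}
 \min_i\{h_i(z_i)+|z_ix|^2/2t\}<\Phi(x)\qquad(x\in K).
\end{equation}
For \(x\in M_j\) define
\[
 H_j(x)=\min\bigl\{h_{i,j}(w)+|wx|^2/2t\ :\ i\text{ arbitrary},\
 w\in\overline B_{r_i}(z_i^j)\bigr\}.
\]
We claim that \(K\) has an open neighborhood \(U'\) in \(Z\) such that, for
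all large \(j\) and all \(x\in U'\cap M_j\), every minimizing pair \((i,w)\)
satisfies
\begin{equation}\label{claim}
 |wz_i^j|<r_i,\qquad |wx|^2<20\eps t,\qquad |H_j(x)-f(x)|<4\eps .
\end{equation}
Otherwise, along a subsequence, \eqref{claim} fails at points
\(x_j\to x\in K\) with minimizing pairs \((i,w_j)\), where \(i\) is fixed and
\(w_j\to w\in\overline B_{r_i}(z_i)\).
Using the centers of the balls as competitors, we get from \eqref{cover}
\[
 \lim H_j(x_j)=h_i(w)+\frac{|wx|^2}{2t}<\Phi(x)\le E(w)+\frac{|wx|^2}{2t}.
\]
So \(h_i(w)<E(w)\), and \(|wz_i|<r_i\) by \eqref{support}.
Also, by \eqref{support} and \eqref{lip},
\[
 f(x)-3\eps+\frac{|wx|^2}{4t}\le\lim H_j(x_j)<f(x)+2\eps .
\]
Thus \eqref{claim} holds at \(x_j\) for large \(j\), a contradiction.

\smallskip\noindent\textbf{Concavity.}
Let \(x\in U'\cap M_j\), with minimizing pair \((i,w)\).
Every point of \(M_j\) is regular. By \eqref{concave} and \eqref{claim},
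Lemma~\ref{margin} applies in \(M_j\) to \(h_{i,j}\), with
\(\mu=\lambda+58\eps\) and \(R^2=20\eps t\).
It shows that \(H_j\) is touched from above at \(x\) by
\(h_{i,j}(w)+d_w^2/2t-\beta d_x^2/2\).
Along geodesics through \(x\), the second derivative of this function is at
most \((1+R^2)/t-\beta=\lambda+178\eps\).
Therefore \(H_j''\le\lambda+178\eps\) on \(U'\cap M_j\).

Finally, on compact subsets of its domain, a \(\nu\)-concave function on a
Riemannian manifold is a uniform limit of smooth \(\nu_m\)-concave functions
with \(\nu_m\to\nu\) (Greene--Wu smoothing, see \cite[Lemma~4]{AKP}).
Take \(\eps<\delta/200\), choose a neighborhood \(U\) of \(K\) with compact
closure in \(U'\), and let \(f_j\) be a close smoothing of \(H_j\) on
\(U\cap M_j\).
\end{proof}

\section{A strictly concave defining function}\label{sec:strict}

The body \(C\) is an Alexandrov space and is the closure of its interior.
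Its Alexandrov boundary is its topological boundary \cite[Thm.~1.1]{KZ}.
We use three standard facts about boundaries.
\begin{itemize}\setlength{\itemsep}{0pt}
\item The interior of a geodesic in \(C\) either lies in \(\bd C\) or misses
it \cite{Pet98}. Hence \(\Int C\) is convex.
\item The function \(u=\sinh\dist(\cdot,\bd C)\) satisfies \(u''\le u\) on
\(\Int C\) \cite[Thm.~3.3.1]{Pet07}.
\item The length metric of \(\bd C\) is locally bi-Lipschitz to the ambient
metric \cite[3.2]{PP}. Hence each component of \(\bd C\) is a compact length
space.
\end{itemize}

\begin{proposition}\label{strict}
For each \(p\in\bd C\) there is a continuous function
\(G\colon A\to[0,\infty)\) such that \(\Omega=\{G>0\}\) is nonempty, bounded
and convex, \(G''\le-G/2\) on \(\Omega\), and \(\bd\Omega\) coincides with
\(\bd C\) near \(p\).
\end{proposition}

\begin{proof}
Perelman's construction gives a function \(\varphi\) with \(\varphi''\le-1\)
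near \(p\) and a strict maximum at \(p\); see \cite[Lemma~4.2]{Kap02}.
Restrict it to a small ball \(B_\rho(p)\), and add a constant so that
\(0<\varphi(p)\le1/2\) and \(Q=\{\varphi>0\}\subset B_{\rho/4}(p)\).
Geodesics with endpoints in \(Q\) cannot leave \(B_\rho(p)\), so \(Q\) is
convex. Put \(\Omega=Q\cap\Int C\), and let \(G=\sqrt{u\varphi}\) on
\(\Omega\) and \(G=0\) elsewhere. Then \(G\) is continuous, and
\(\bd\Omega\cap Q=\bd C\cap Q\).
By the inequality of arithmetic and geometric means, \(G\) is touched from
above at \(x\in\Omega\) by
\[
 \frac{G(x)}2\Bigl(\frac u{u(x)}+\frac\varphi{\varphi(x)}\Bigr).
\]
The second derivative of this function at \(x\) is at most
\(\frac12G(x)(1-1/\varphi(x))\le-G(x)/2\).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Write \(|xy|_S\) for the length metric of a set \(S\).
The \(\CBB(\kappa)\) condition is the four-point comparison: the three model
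angles at \(x_0\) formed by \(x_1,x_2,x_3\), if all are defined, have sum at
most \(2\pi\).

Take \(p\), \(G\) and \(\Omega\) as in Proposition~\ref{strict}, and extend
\(G\) to a continuous function on \(Z\) with compact support.
Let \(x_0,\dots,x_3\in\bd\Omega\) be at finite intrinsic distances from each
other. We will approximate these six distances in smooth convex hypersurfaces.
Fix \(o\in\Omega\) and \(\Delta>\diam\Omega\), put \(m=G(o)\), and let
\(0<a<m/6\).

\smallskip\noindent\textbf{Lifted paths.}
Join each pair \(x_k,x_l\) by an almost shortest path in \(\bd\Omega\).
Subdivide the paths finely and move the subdivision points slightly into
\(\Omega\). This gives points \(y_k\in\Omega\) with \(|x_ky_k|<a\), and chains
of points of \(\Omega\) from \(y_k\) to \(y_l\) of total length less than
\(|x_kx_l|_{\bd\Omega}+a\), such that \(G<a\) on every geodesic between
consecutive points.
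Choose \(\delta>0\) with \(G>3\delta\) at all points of the chains.
Then \(3\delta<a\), and by concavity \(G>3\delta\) on all these geodesics.

The set \(K=A\cap\{G\ge\delta\}\) is compact and convex, and
\(G''\le-\delta/4\) near \(K\).
Theorem~\ref{lift} gives a neighborhood \(U\) of \(K\), which we may take
within distance \(a\) of \(K\), and smooth functions \(g\) on \(U\cap M_j\)
with
\[
 \Hess g\le0,\qquad |g-G|<\delta .
\]
Put \(K_j=M_j\cap\{G\ge\delta\}\).
Since limits of geodesics are geodesics, the following hold for all large
\(j\).
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] The set \(K_j\), and every geodesic with endpoints in it, lies in
\(U\). Also \(\diam K_j<\Delta\), \(o^j\in K_j\), and \(g(o^j)>m-a\).
\item[(ii)] The lifted chains span broken geodesics from \(y_k^j\) to
\(y_l^j\) that lie in \(\{3\delta<G<a\}\) and have length less than
\(|x_kx_l|_{\bd\Omega}+a\). Also \(|x_ky_k^j|<a\).
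\end{itemize}

\smallskip\noindent\textbf{A smooth hypersurface.}
Fix such an index \(j>1/a\), and set
\[
 W=\{x\in K_j:2\delta\le g(x)\le2a\},\qquad S_a=\{x\in K_j:g(x)=2a\}.
\]
The set \(W\) is compact. It lies in the interior of \(K_j\) in \(M_j\), and
it contains the broken geodesics from (ii).
Concavity of \(g\) along geodesics to \(o^j\) gives
\(|\nabla g|\ge m/(2\Delta)\) on \(W\).
So \(S_a\) is a closed smooth hypersurface with semidefinite second
fundamental form. By the Gauss formula and Toponogov's theorem, its components
are \(\CBB(\kappa)\). For \(n=2\) they are circles, which satisfy the
four-point comparison as well.

The flow of \(Y=\nabla g/|\nabla g|^2\) takes level sets to level sets.
It defines a smooth retraction \(P\colon W\to S_a\), the retraction of
Sharafutdinov \cite{Shar}, which moves points by at most \(4a\Delta/m\).
This map does not increase lengths. Indeed, \(dP(Y)=0\), and a vector \(J\)
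tangent to a level set and carried by the flow satisfies
\[
 (|J|^2)'=2\ip{\nabla_JY}J=2\Hess g(J,J)/|\nabla g|^2\le0 .
\]
Therefore the points \(x_k^a=P(y_k^j)\in S_a\) satisfy
\begin{equation}\label{dist}
 |x_k^ax_k|\le a+4a\Delta/m,\qquad
 |x_k^ax_l^a|_{S_a}\le|x_kx_l|_{\bd\Omega}+a .
\end{equation}

\smallskip\noindent\textbf{Passing to the limit.}
Let \(a\to0\). The set \(S_a\) lies within distance \(a\) of \(\Omega\), and
\(G<3a\) on it, so all limit points of the sets \(S_a\) lie in \(\bd\Omega\).
Hence shortest paths from \(x_k^a\) to \(x_l^a\) in \(S_a\) subconverge to
paths from \(x_k\) to \(x_l\) in \(\bd\Omega\).
Lower semicontinuity of length and \eqref{dist} give
\(|x_k^ax_l^a|_{S_a}\to|x_kx_l|_{\bd\Omega}\).
Thus \(x_0,\dots,x_3\) satisfy the four-point comparison in \(\bd\Omega\).

Suppose that \(\bd\Omega\) and \(\bd C\) coincide in \(B_\rho(p)\), and
consider points at intrinsic distance less than \(\rho/4\) from \(p\).
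Two such points are joined, in either boundary, by paths shorter than
\(\rho/2\), and these paths stay in \(B_\rho(p)\).
So the two length metrics agree on such points, and \(\bd C\) is locally
\(\CBB(\kappa)\). A complete length space that is locally \(\CBB(\kappa)\) is
\(\CBB(\kappa)\) \cite[Thm.~8.31]{Found}, which completes the proof.
\hfill$\square$

\smallskip
For \(n=2\) and \(\kappa>0\), some authors also require a \(\CBB(\kappa)\)
circle to have length at most \(2\pi/\sqrt\kappa\). As noted in \cite{Leb},
this bound for \(\bd C\) is contained in \cite[\S3.3.5]{Pet07}.

\section{Further remarks}

\noindent\textbf{The role of the perturbation.}
Let \(A\) be a two-dimensional cone of angle less than \(2\pi\), with vertex
\(o\), and let \(f=-d_o^2\). For small \(t\), the vertex is its own foot, so
inf-convolution alone does not avoid the singularity. Adding \(\psi\) creates
a concave corner at \(o\), which pushes all feet off the vertex.

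\smallskip\noindent\textbf{Nonsmooth sequences.}
Theorem~\ref{lift} remains true for noncollapsed sequences of Alexandrov
spaces \(X_j\) without boundary, with \((\lambda+\delta)\)-concave lifts in
place of smooth ones. Besides omitting the smoothing, one makes two changes.
Inequality \eqref{frame} now follows from \cite[Lemma~9.3]{BGP}.
In \(\psi_j\), the points \(q_k^j\) with \(k>j\) are replaced by a sequence
dense in the part of \(X_j\) within distance \(1\) of \(N\). We still have
\(\psi_j\to\psi\), and Lemma~\ref{regular} makes the feet \(w\) regular.
It is the Gauss formula in Section~\ref{sec:proof} that confines the proof of
Theorem~\ref{main} to smoothable spaces.

\end{document}
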